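# A counterexample to the Erdős–Szemerédi conjecture on distinct products, and the existence of the limiting constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(N)$ be the maximum of $|A||B|$ over sets $A,B\subseteq\{1,\dots,N\}$ for which all products $ab$ with $a\in A$, $b\in B$ are distinct. In 1976 Erdős and Szemerédi conjectured that $M(N)\le(1+o(1))N^2/\log N$. We disprove this by an explicit construction giving $M(N)>1.0064\,N^2/\log N$ for all large $N$. We also prove that $M(N)\log N/N^2$ converges, answering a question of Erdős, and give a variational formula for the limit.

## 1. Introduction

Call a pair $(A,B)$ of sets of positive integers *direct* if $(a,b)\mapsto ab$ is injective on $A\times B$. Let $M(N)$ be the maximum of $|A||B|$ over direct pairs in $[1,N]$. Let $M^*(N)$ be the maximum over pairs in $[1,N]$ with $\gcd(a,b)=1$ for all $a\in A$, $b\in B$. Such pairs are direct, so $M^*(N)\le M(N)$.

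### Previous results

Szemerédi [7] proved Erdős's conjecture that $M(N)\ll N^2/\log N$, and Erdős and Szemerédi [4] gave a simpler proof.

For a lower bound, let $A$ be the set of primes in $(N/\log N,N]$, and let $B$ consist of the integers up to $N$ divisible by none of them. This construction from [4] gives
$$M(N)\ge M^*(N)\ge(1+o(1))\frac{N^2}{\log N}.\tag{1}$$
To my knowledge, the constant $1$ has not been improved. Erdős and Szemerédi conjectured that it is optimal.

**Conjecture** (Erdős–Szemerédi [4]). *For every $\varepsilon>0$ and all large $N$, we have $M(N)\le(1+\varepsilon)N^2/\log N$.*

Erdős [3] also asked whether $M(N)\log N/N^2$ has a limit, and for its value; see [2].

### New results

**Theorem 1.** *The Erdős–Szemerédi conjecture is false. We have*
$$M(N)\ge(c_0+o(1))\frac{N^2}{\log N},\qquad c_0=\frac{11565157}{11491200}=1.00643\ldots$$

To describe the true asymptotic behaviour we define two constants.

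*The small-prime constant.* An integer is *$y$-smooth* if it has no prime factor above $y$. Put $\delta_y=\prod_{p\le y}(1-1/p)$. A *$y$-scheme* is a pair $(\mathcal C,\mathcal D)$ of nonempty families of finite sets of $y$-smooth positive integers, such that $(C,D)$ is direct for all $C\in\mathcal C$ and $D\in\mathcal D$. Write
$$c(t)=\max_{C\in\mathcal C}|C\cap[1,t]|,\qquad d(t)=\max_{D\in\mathcal D}|D\cap[1,t]|.$$
The *weight* of the scheme is
$$\delta_y\int_1^\infty\frac{c(t)}{t^2}\,dt\int_1^\infty\frac{d(t)}{t^2}\,dt.$$
Let $\kappa_y$ be the supremum of the weights of $y$-schemes, and put $\kappa=\sup_{y\ge2}\kappa_y$.

*The large-prime constant.* Let $\Pi$ be a Poisson process on $(0,\infty)$ with intensity $dt/t$. For a bounded Borel set $S$, let $X_S$ be the sum of the points of $\Pi\cap S$. Its mean is the Lebesgue measure of $S$. Put
$$\phi_S(t)=\mathbb P(t-X_S\in S),\qquad \lambda=e^\gamma\sup_S\ \phi_S(1)\,\phi_{(0,1]\setminus S}(1).$$
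Here $\gamma$ is Euler's constant, and the supremum is over finite unions of intervals $(a,b]\subseteq(0,1]$.

**Theorem 2.** *We have $c_0\le\kappa<\infty$ and $1\le\lambda\le e^\gamma$. Moreover,*
$$\lim_{N\to\infty}\frac{M(N)\log N}{N^2}=\kappa\lambda,\qquad \lim_{N\to\infty}\frac{M^*(N)\log N}{N^2}=\lambda.$$

Thus the limit in Erdős's question exists. Since $M(N)/M^*(N)\to\kappa>1$, no construction that simply divides the primes between $A$ and $B$ is asymptotically optimal. We do not determine the numerical value of $\kappa\lambda$, and we leave open whether $\lambda=1$.

### Method

Our problem is a packing counterpart to the work of Kocsis, Matolcsi, Sándor and Tőtős [5] on multiplicative complements, the covering problem in which every integer must have at least one representation $ab$. They construct complements by prescribing exponents at a chosen set of primes: squarefree products of those primes on one side, and integers with even exponents at those primes on the other [5, Lemma 1]. They obtain opposing bounds by sieving out primes attached to one of the two sets.

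Both ideas have analogues in the packing problem. Theorem 1 perturbs an exponent factorisation at the primes $5$ and $7$. Theorem 2 shows that a nearly optimal pair can always be built from a configuration on boundedly many primes and a partition of the remaining primes.

Section 4 refines the argument of [4, 7]. The comparison of prime factors with $\Pi$ in Section 5 is in the spirit of Arratia [1].

### Notation and standard results

The letters $p,q$ denote primes, and $\nu_p(n)$ is the exponent of $p$ in $n$. For a set $P$ of primes, $\langle P\rangle$ is the set of positive integers with all prime factors in $P$, and $\Psi(x;P)=|\langle P\rangle\cap[1,x]|$. Implied constants are absolute unless indicated.

We use the prime number theorem and the following consequence of its classical error term:
$$\tau(x):=e^{-\gamma}\prod_{p\le x}(1-1/p)^{-1}=\log x+O(1/\log 2x)\qquad(x\ge1).\tag{2}$$
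We also use the standard sieve bound [6, Theorem 14.2], which is uniform in $P$:
$$\Psi(x;P)\ll x\prod_{p\le x,\ p\notin P}(1-1/p)\qquad(x\ge1).\tag{3}$$

## 2. The counterexample

Define the *type* of $n$ to be $(\nu_5(n)\bmod 2,\ \nu_7(n)\bmod 3)$. Let $G$ be the set of positive integers of type $(0,0)$, and let
$$G'=\{m\in G:8\nmid m,\ 9\nmid m\}.$$
The natural density of $G$ is $\frac56\cdot\frac{49}{57}=\frac{245}{342}$. The density of $G'$ is $\frac78\cdot\frac89=\frac79$ times this.

For real $t\ge1$ put
$$G_t=G'\cap(t/200,\ t/49],\qquad B(t)=\big((G\cap[1,t])\setminus 9G_t\big)\cup45G_t\cup49G_t.$$
So for each $m\in G_t$ we replace the element $9m$ of $G$ by the two elements $45m$ and $49m$. The three parts of $B(t)$ lie in $[1,t]$ and have different types. Hence
$$|B(t)|=|G\cap[1,t]|+|G_t|=(\beta+o(1))t,\tag{4}$$
where
$$\beta=\frac{245}{342}\left(1+\frac79\Big(\frac1{49}-\frac1{200}\Big)\right)=\frac{245}{342}\cdot\frac{12751}{12600}.$$

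**Lemma 3.** *Let $C^-=\{1,5,7\}$ and $C^+=\{7,9,35,40,49\}$. Both $(C^-,B(t))$ and $(C^+,B(t))$ are direct.*

*Proof.* Since $7C^-\subset C^+$, it suffices to treat $C^+$. Write the elements of the three parts of $B(t)$ as $b$, $45m$ and $49m'$, with $m,m'\in G_t$. The table lists all their products with $C^+$, arranged by type.

| Type | Products with $b$ | Products with $45m$ | Products with $49m'$ |
|---|---|---|---|
| $(0,0)$ | $9b$ | $40\cdot45m$ | $7\cdot49m'$ |
| $(0,1)$ | $7b$ | $35\cdot45m$ | $49\cdot49m'$ |
| $(0,2)$ | $49b$ | none | $9\cdot49m'$ |
| $(1,0)$ | $40b$ | $9\cdot45m$ | $35\cdot49m'$ |
| $(1,1)$ | $35b$ | $7\cdot45m$ | none |
| $(1,2)$ | none | $49\cdot45m$ | $40\cdot49m'$ |

Two different representations of one integer would have to come from different cells of the same row. This gives twelve equations, each of which is impossible.

- The equations $b=9m$ and $b=9m'$ are excluded because $9G_t$ was removed.
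- The equations $b=200m$, $b=225m$ and $b=343m'$ force $b>t$.
- The equations $9b=343m'$, $1800m=343m'$, $225m=343m'$, $81m=343m'$ and $9m=8m'$ force $9\mid m'$.
- The equations $8b=81m$ and $8b=343m'$ force $8\mid m$ and $8\mid m'$, respectively. ∎

*Proof of Theorem 1.* Define
$$C(t)=\begin{cases}C^-\cap[1,t],&t<40,\\ C^+\cap[1,t],&t\ge40.\end{cases}$$
Then $|C(t)|=|U_0\cap[1,t]|$, where $U_0=\{1,5,7,40,49\}$.

For large $N$, put
$$A=\bigcup_{N/\log N<q\le N}q\,C(N/q)\subseteq[1,N].$$
The union is disjoint. By the prime number theorem,
$$|A|=\sum_{u\in U_0}\big(\pi(N/u)-\pi(N/\log N)\big)\sim\frac{2721}{1960}\cdot\frac N{\log N}.$$

Obtain $B$ from $B(N)$ by deleting all integers with a prime factor above $N/\log N$. We delete at most $N\sum_{N/\log N<q\le N}1/q=o(N)$ integers, so $|B|\sim\beta N$.

Suppose that $qcb=q'c'b'$, with $qc,q'c'\in A$ as in the definition of $A$, and $b,b'\in B$. The only prime factor of this number above $N/\log N$ is $q$, so $q=q'$. Then $c,c'\in C(N/q)$, and Lemma 3 gives $c=c'$ and $b=b'$. Thus $(A,B)$ is direct. Finally, $\frac{2721}{1960}\beta=c_0$. ∎

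## 3. Schemes

For any $y$-scheme, the function $c(t)$ increases only at $y$-smooth integers, and by at most $1$ at each. The same holds for $d(t)$. Hence there are sets $U,V$ of $y$-smooth integers, which we call the *jump sets*, with
$$c(t)=|U\cap[1,t]|,\qquad d(t)=|V\cap[1,t]|.$$
The weight of the scheme is
$$\delta_y\sum_{u\in U}\frac1u\sum_{v\in V}\frac1v.\tag{5}$$
In particular $\kappa_y\le1/\delta_y<\infty$.

If both families are chains under inclusion, then $(U,V)$ is itself direct, and (5) is at most $1$. The gain in Theorem 1 comes from using different sets at different heights.

**Lemma 4.** *The quantity $\kappa_y$ is nondecreasing in $y$, and $\kappa_7\ge c_0$.*

*Proof.* Let $y<y'$, and let $E$ be the set of integers composed of primes in $(y,y']$. Given a $y$-scheme, replace $\mathcal D$ by the family of all finite unions $\bigcup_e eD_e$, over distinct $e\in E$, with $D_e\in\mathcal D$. This gives a $y'$-scheme, since a product determines its factor $e$. The new function $d$ is at least $\sum_{e\in E}d(t/e)$. Its integral therefore grows by a factor of at least $\sum_{e\in E}1/e=\delta_y/\delta_{y'}$, and the weight does not decrease.

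For the second claim, take $\mathcal C=\{C^-,C^+\}$, whose jump set is $U_0$. Take $\mathcal D=\{D(t):t\ge1\}$, where $D(t)$ is the set of $7$-smooth elements of $B(t)$. This is a $7$-scheme by Lemma 3. With both sums restricted to $7$-smooth integers,
$$\delta_7\int_1^\infty\frac{|D(t)|}{t^2}\,dt=\delta_7\sum_{n\in G}\frac1n+\Big(\frac1{49}-\frac1{200}\Big)\delta_7\sum_{m\in G'}\frac1m=\beta.$$
So the weight is at least $\beta\sum_{u\in U_0}1/u=c_0$. ∎

A *splitting* is a partition of the primes in $(y,N]$ into two sets $P,Q$. For a splitting and sets $U,V$ of $y$-smooth integers, put
$$F_N(U,V;P,Q)=\sum_{u\in U}\sum_{v\in V}\Psi(N/u;P)\Psi(N/v;Q).$$
Call $(A,B)$ *$y$-separated* if no prime above $y$ divides both an element of $A$ and an element of $B$.

**Lemma 5.** *The maximum of $|A||B|$ over $y$-separated direct pairs in $[1,N]$ equals the maximum of $F_N(U,V;P,Q)$ over splittings and jump sets of $y$-schemes.*

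*Proof.* Given such a pair, let $P$ be the set of primes above $y$ that divide an element of $A$. Let $Q$ consist of the other primes in $(y,N]$. For $m\in\langle P\rangle$ and $n\in\langle Q\rangle$, define
$$C_m=\{s\text{ $y$-smooth}:sm\in A\},\qquad D_n=\{s\text{ $y$-smooth}:sn\in B\}.$$
These sets form a $y$-scheme, and
$$|A|\le\sum_{m\in\langle P\rangle}c(N/m)=\sum_{u\in U}\Psi(N/u;P).$$
The analogous bound holds for $B$.

Conversely, given a scheme and a splitting, choose $C_m\in\mathcal C$ attaining $c(N/m)$ and $D_n\in\mathcal D$ attaining $d(N/n)$. Put
$$A=\bigcup_{m\in\langle P\rangle}m\,(C_m\cap[1,N/m]),\qquad B=\bigcup_{n\in\langle Q\rangle}n\,(D_n\cap[1,N/n]).$$
Then $|A||B|=F_N(U,V;P,Q)$. A product $ab$ determines $m$ and $n$. It then determines the two smooth factors, because $(C_m,D_n)$ is direct. ∎

## 4. Large direct pairs are almost separated

**Lemma 6.** *Let $z\ge2$, and let $P,Q$ be sets of primes with $\sum_{p\in P\cap Q,\ p>z}1/p\le1$. For $N\ge2$ and $u,v\ge1$,*
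$$\Psi(N/u;P)\Psi(N/v;Q)\ll\frac{N^2}{\log N}\cdot\frac{\log z\,\log(2uv)}{uv}.$$

*Proof.* We may assume that $x=N/\max(u,v)\ge1$. By (2) and (3), the left side is
$$\ll\frac{N^2}{uv}\prod_{p\le x,\ p\notin P\cap Q}(1-1/p)\ll\frac{N^2\log z}{uv\log 2x}.$$
Now use $\log N\le\log x+\log(uv)\ll\log(2x)\log(2uv)$. ∎

**Proposition 7.** *There is an absolute constant $y_0$ with the following property. Let $y\ge y_0$, and let $(A,B)$ be a direct pair in $[1,N]$ with $|A||B|\ge N^2/\log N$. Then $(A,B)$ can be made $y$-separated by deleting a proportion $O(y^{-1/8})$ of each set.*

*Proof.* For a set $Z$ of integers write $Z[p]=\{n:pn\in Z\}$. Start with $A'=A$. Whenever a prime $p>y$ satisfies
$$0<|A'[p]|<|A|p^{-9/8},$$
delete all multiples of $p$ from $A'$. Each prime is used at most once, so we delete $O(y^{-1/8}|A|)$ elements. Construct $B'$ in the same way. If $y_0$ is large, then $|B'|\ge|B|/2$.

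Let $P$ and $Q$ be the sets of all primes dividing some element of $A'$ and of $B'$, respectively. Put $R=P\cap Q\cap(y,\infty)$. We claim that
$$|R\cap(z,2z]|\le z^{1/2}\qquad\text{for all }z=2^ky,\ k\ge0.\tag{6}$$

Otherwise, since $R$ is finite, there is a largest $z$ violating (6). If $y_0$ is large, then $\sum_{p\in R,\ p>2z}1/p\le1$.

The sets $A'[p]\times B'[p]$ are pairwise disjoint. Indeed, if $(m,n)$ belonged to the sets for $p\ne q$, then $(pm)(qn)=(qm)(pn)$ would contradict directness. For $p\in R\cap(z,2z]$, each of these sets has at least $|A||B|(2z)^{-9/4}$ elements, and each lies in
$$(\langle P\rangle\cap[1,N/z])\times(\langle Q\rangle\cap[1,N/z]).$$
Lemma 6 therefore gives
$$z^{1/2}(2z)^{-9/4}|A||B|\ll\frac{N^2}{\log N}\cdot\frac{\log^2z}{z^2}.$$
Hence $z^{1/4}\ll\log^2z$, which is impossible for large $y_0$. This proves (6).

By (6), we have $\sum_{p\in R}1/p\le1$. For $p\in R$, Lemma 6 now gives
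$$|A'[p]|\,|B'|\le\Psi(N/p;P)\Psi(N;Q)\ll|A||B|\frac{\log^2p}{p}.$$
Using (6) again,
$$\sum_{p\in R}|A'[p]|\ll|A|y^{-1/2}\log^2y\ll|A|y^{-1/8}.$$
Deleting from $A'$ all multiples of primes in $R$ finishes the proof. ∎

## 5. The optimal splitting

Throughout this section $y\ge2$ is fixed and $N\to\infty$. Terms $o(1)$ may depend on the fixed parameters, but are uniform in the sets of primes. For a splitting $P,Q$, put
$$\Gamma(u,v)=\frac{uv\log N}{\delta_yN^2}\,\Psi(N/u;P)\Psi(N/v;Q).$$

**Proposition 8.**

(a) *For fixed $u,v\ge1$, every splitting satisfies $\Gamma(u,v)\le\lambda+O(1/\log y)+o(1)$.*

(b) *One can choose a splitting for each $N$ so that $\Gamma(u,v)\ge\lambda-O(1/\log y)-o(1)$ for all fixed $u,v\ge1$.*

### 5.1 Passing to the Poisson process

Associate with each prime the interval $J_p=(\tau(p-1),\tau(p)]$. The intervals with $y<p\le N$ partition $(\tau(y),\tau(N)]$. By the definition of $\tau$ and (2),
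$$\int_{J_p}\frac{ds}s=-\log(1-1/p),\qquad |J_p|=\frac{\tau(p)}p,\qquad s=\log p+O\Big(\frac1{\log p}\Big)\quad(s\in J_p).\tag{7}$$
For a set $P$ of primes in $(y,N]$, define
$$S(P)=\bigcup_{p\in P}J_p,\qquad Z_P=\prod_{p\in P}(1-1/p)^{-1},$$
$$I_P(u)=\int_0^\infty\phi_{S(P)}\big(\log(N/u)-r\big)e^{-r}\,dr.$$

**Lemma 9.** *For fixed $u\ge1$,*
$$\Psi(N/u;P)=\frac{NZ_P}{u\log N}\Big(I_P(u)+O(1/\log y)+o(1)\Big).$$

*Proof.* Put $x=N/u$, $S=S(P)$ and $\varepsilon=1/\log y$. By (3), we have $\Psi(w;P)\ll Z_Pw/\log 2w$ for $w\ge1$. Consequently,
$$\sum_{n\le x,\ n\in\langle P\rangle}\log(x/n)=\int_1^x\Psi(w;P)\frac{dw}w\ll\frac{xZ_P}{\log x}.$$
On the other hand,
$$\sum_{n\le x,\ n\in\langle P\rangle}\log n=\sum_{m\in\langle P\rangle}\ \sum_{\substack{p\in P,\ k\ge1\\p^k\le x/m}}\log p.$$
The terms with $k\ge2$ contribute at most $xZ_P\sum_{p>y,\,k\ge2}p^{-k}\log p\ll\varepsilon xZ_P$.

Let $\mathbf m$ be a random element of $\langle P\rangle$ with $\mathbb P(\mathbf m=m)=1/(mZ_P)$. Put $g(t)=e^{-t}\sum_{p\in P,\,p\le e^t}\log p$. We have shown that
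$$\Psi(x;P)\log x=xZ_P\big(\mathbb E\,g(\log x-\log\mathbf m)+O(\varepsilon)+o(1)\big).\tag{8}$$

Next define
$$\tilde g(t)=e^{-t}\int_{S\cap(0,t]}e^s\,ds=\int_0^\infty1_S(t-r)e^{-r}\,dr.$$
This function takes values in $[0,1]$. It is $1$-Lipschitz, since $\tilde g'=1_S-\tilde g$ almost everywhere.

By (7), we have $\int_{J_p}e^s\,ds=(1+O(\varepsilon))\log p$ for $p>y$. Also, the union of the $J_p$ with $p\in P$ and $p\le e^t$ agrees with $S\cap(0,t]$ except within distance $O(\varepsilon)$ of $t$. Thus $g(t)=\tilde g(t)+O(\varepsilon)$ for all real $t$.

Finally, the exponents $\nu_p(\mathbf m)$, for $p\in P$, are independent geometric variables. The counts $K_p=|\Pi\cap J_p|$ are independent Poisson variables. Both $\nu_p(\mathbf m)$ and $K_p$ are nonzero with probability $1/p$, and both have mean $1/p+O(1/p^2)$. Couple them, independently for different $p$, so that they vanish together. Then $\mathbb E|\nu_p(\mathbf m)-K_p|\ll1/p^2$. By (7),
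$$\mathbb E|\log\mathbf m-X_S|\ll\sum_{p>y}\Big(\frac{\log p}{p^2}+\frac1{p\log p}\Big)\ll\varepsilon.$$
The expectation in (8) is therefore
$$\mathbb E\,\tilde g(\log x-X_S)+O(\varepsilon)=I_P(u)+O(\varepsilon).$$
Since $\log x\sim\log N$, the lemma follows. ∎

For a splitting, $Z_PZ_Q=e^\gamma\delta_y\tau(N)$. Since $0\le I_P,I_Q\le1$, Lemma 9 gives
$$\Gamma(u,v)=e^\gamma I_P(u)I_Q(v)+O(1/\log y)+o(1).\tag{9}$$

### 5.2 One side is insensitive to shifts

The two factors in (9) involve different heights, whereas the definition of $\lambda$ involves a single height. The next lemma removes this difficulty. Its first step is a version of the classical Mineka coupling.

**Lemma 10.** *Let $1\le t_0<T$ and $L=\log(T/t_0)$. Let $S\subseteq(t_0,T]$ be a Borel set with $\int_Sdt/t\ge L/2$. Write $\Delta(h)$ for the total variation distance between the laws of $X_S$ and $X_S+h$. Then*
$$\Delta(h)\ll(1+|h|)L^{-1/2}\qquad(h\in\mathbb R).$$

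*Proof.* We may assume that $L\ge2$. The function $\Delta$ is even and subadditive, so it suffices to treat $0<h\le1$. Put
$$\Phi(h)=\int1_S(t)1_S(t+h)\frac{dt}{t+h},$$
and note that $\Phi(h)\le L$.

*Step 1: $\Delta(h)\le\Phi(h)^{-1/2}$.* Split $S\cap(S-h)$ according to the parity of $\lfloor t/h\rfloor$. One of the two parts, say $D$, satisfies $\int_Ddt/(t+h)\ge\Phi(h)/2$. The sets $D$ and $D+h$ are disjoint subsets of $S$.

Take a Poisson process on $D$ with intensity $2\,dt/(t+h)$, and let $K$ be its number of points. Move each point to the right by $h$, independently with probability $1/2$. The result is a Poisson process with intensity $dt/(t+h)$ on $D$ and $dt/t$ on $D+h$. Adding an independent Poisson process with the missing intensity gives a copy of $\Pi\cap S$.

Thus $X_S$ has the law of $Y+h\xi$, where, conditionally on $(Y,K)$, the variable $\xi$ is binomial with parameters $K$ and $1/2$. The total variation distance between this binomial law and its shift by $1$ is
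$$\max_j\binom Kj2^{-K}\le(K+1)^{-1/2}.$$
Since $K$ is Poisson with mean at least $\Phi(h)$, we have $\mathbb E\,(K+1)^{-1}\le1/\Phi(h)$. The Cauchy–Schwarz inequality completes this step.

*Step 2: many shifts have small $\Delta$.* Let $m_n$ be the measure of $S\cap(n-1,n]$. Then
$$\sum_n\frac{m_n}n\ge\frac L4,\qquad\sum_{n:\,m_n>0}\frac1n\le L+2\le2L.$$
By Cauchy–Schwarz,
$$\int_0^1\Phi(h)\,dh\ge\sum_n\frac{m_n^2}{2n}\ge\frac L{64}.$$
So $E=\{h\in(0,1]:\Phi(h)\ge L/128\}$ has measure at least $1/128$. By Step 1, we have $\Delta\le\eta:=(128/L)^{1/2}$ on $E$.

*Step 3: all shifts have small $\Delta$.* We have $\Delta\le2\eta$ on $E-E$. By Steinhaus's theorem, $E-E$ contains a neighbourhood of $0$.

Suppose that $\Delta(h)\ge5k\eta$ for some $h\in[0,1]$ and some integer $k\ge1$. Moving from $0$ to $h$ in sufficiently small steps changes $\Delta$ by at most $2\eta$ per step. We therefore find $h_0,\dots,h_k\in[0,1]$ with
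$$5i\eta\le\Delta(h_i)\le(5i+2)\eta.$$
For $i\ne j$, subadditivity gives $\Delta(h_i-h_j)\ge3\eta$, so $h_i-h_j\notin E-E$. The translates $h_i+E$ are therefore disjoint subsets of $[0,2]$. Hence $k+1\le256$, and $\Delta\ll\eta$ on $[0,1]$. ∎

### 5.3 Proof of Proposition 8

Put $t_0=\tau(y)\ge1$ and $T=\tau(N)=\log N+o(1)$. The law of $\Pi$ is invariant under dilation, so
$$\phi_{aS}(at)=\phi_S(t)\qquad(a>0).\tag{10}$$
Also, the event $t-X_S\in S$ forces $X_S<t$, and hence $X_S=X_{S\cap(0,t]}$. Thus
$$\phi_S(t)\le\phi_{S\cap(0,t]}(t).\tag{11}$$

**(a)** The sets $S=S(P)$ and $S'=S(Q)$ partition $(t_0,T]$. By symmetry, we may assume that Lemma 10 applies to $S'$. Let $\Delta$ be the corresponding function.

Fix $H>0$, and let $t,t'\in[T-H,T]$. Put $S''=(0,t_0]\cup S'$. The sets $S\cap(0,t]$ and $S''\cap(0,t]$ partition $(0,t]$, and both are finite unions of intervals $(a,b]$. By (10), (11) and the definition of $\lambda$,
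$$e^\gamma\phi_S(t)\phi_{S''}(t)\le\lambda.$$

The variable $Y=X_{(0,t_0]}$ is independent of $X_{S'}$ and has mean $t_0$. Conditioning on $Y$ and applying Lemma 10 gives
$$\begin{aligned}
\phi_{S''}(t)&\ge\mathbb P(t-Y-X_{S'}\in S')\\
&\ge\phi_{S'}(t')-\mathbb E\,\Delta(t'-t+Y)\\
&\ge\phi_{S'}(t')-O\left(\frac{1+H+t_0}{\sqrt{\log(T/t_0)}}\right).
\end{aligned}$$
So $e^\gamma\phi_S(t)\phi_{S'}(t')\le\lambda+o(1)$, uniformly for $t,t'\in[T-H,T]$.

In the double integral $I_P(u)I_Q(v)$, the part where one of the two arguments lies outside $[T-H,T]$ contributes $O((u+v)e^{-H})+o(1)$. Since $H$ is arbitrary, (9) proves (a).

**(b)** Choose a set $S_0$ in the definition of $\lambda$ with
$$e^\gamma\phi_{S_0}(1)\,\phi_{(0,1]\setminus S_0}(1)\ge\lambda-1/\log y.$$
Let $P$ consist of the primes $y<p\le N$ with $\tau(p)/T\in S_0$, and let $Q$ consist of the others. We claim that, for every fixed $h>0$,
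$$\liminf_{N\to\infty}\phi_{S(P)}(\log N-h)\ge\phi_{S_0}(1).\tag{12}$$
The same claim applies to $Q$ and $(0,1]\setminus S_0$. Fatou's lemma and (9) then give (b).

To prove (12), put $S_N=S(P)/T$ and $t_N=(\log N-h)/T$. Then $t_N\to1$, and $t_N<1$ for large $N$. By (10),
$$\phi_{S(P)}(\log N-h)=\mathbb P(t_N-X_{S_N}\in S_N).$$
The intervals $J_p$ have bounded length. So $S_N$ and $S_0$ differ only within distance $O_y(1/T)$ of $0$ or of one of the finitely many boundary points of $S_0$ in $(0,1)$. In particular, $\mathbb E|X_{S_N}-X_{S_0}|\to0$. We consider the two ways in which the event $1-X_{S_0}\in S_0$ can occur.

First suppose that it occurs with $X_{S_0}>0$. The law of $X_{S_0}$ has no positive atom, because it is continuous once we condition on the presence of a point in $S_0\cap(\epsilon,1]$, for any $\epsilon>0$. Thus $1-X_{S_0}$ is almost surely an interior point of $S_0$. It follows that $t_N-X_{S_N}\in S_N$, apart from an event of probability $o(1)$.

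The other case is $X_{S_0}=0$ and $1\in S_0$. It has positive probability only if $S_0$ is bounded away from $0$. Then the sets $S_N$ are also uniformly bounded away from $0$ for large $N$, and $\mathbb P(X_{S_N}\ne X_{S_0})\to0$. Moreover, $t_N\in S_N$ for large $N$. The same conclusion follows, which proves (12). ∎

## 6. Proof of Theorem 2

Fix $y\ge2$. For sets $U,V$ of $y$-smooth integers, write $W(U,V)$ for the expression (5).

The series $\sum\log(2uv)/(uv)$, over all $y$-smooth $u$ and $v$, converges. By Lemma 6, the terms of $F_N$ with $\max(u,v)>K$ therefore contribute at most $\epsilon_KN^2/\log N$. Here $\epsilon_K\to0$ as $K\to\infty$, uniformly in $N$, $U$, $V$ and the splitting. Apply Proposition 8(a) to the finitely many remaining terms. We obtain
$$F_N(U,V;P,Q)\frac{\log N}{N^2}\le\big(\lambda+O(1/\log y)\big)W(U,V)+o(1),\tag{13}$$
uniformly in $U,V,P,Q$.

For fixed $U,V$ and the splittings of Proposition 8(b), Fatou's lemma gives
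$$\liminf_{N\to\infty}F_N(U,V;P,Q)\frac{\log N}{N^2}\ge\big(\lambda-O(1/\log y)\big)W(U,V).\tag{14}$$

**Coprime pairs.** The number $M^*(N)$ is the maximum of
$$\Psi(N;P_0\cup P)\,\Psi(N;Q_0\cup Q)=F_N(\langle P_0\rangle,\langle Q_0\rangle;P,Q),$$
where $P_0,Q_0$ partition the primes up to $y$ and $P,Q$ is a splitting. Here $W(\langle P_0\rangle,\langle Q_0\rangle)=1$. Applying (13) and (14), and then letting $y\to\infty$, gives
$$\frac{M^*(N)\log N}{N^2}\longrightarrow\lambda.$$
So $\lambda\ge1$ by (1). The bound $\lambda\le e^\gamma$ is immediate from the definition.

**All direct pairs.** Lemma 5 and (14) give
$$\liminf_{N\to\infty}\frac{M(N)\log N}{N^2}\ge\big(\lambda-O(1/\log y)\big)\kappa_y.\tag{15}$$
By Theorem 1, an extremal pair satisfies the hypothesis of Proposition 7 when $N$ is large. For all sufficiently large $y$, that proposition, Lemma 5 and (13) give
$$\limsup_{N\to\infty}\frac{M(N)\log N}{N^2}\le\big(1+O(y^{-1/8})\big)\big(\lambda+O(1/\log y)\big)\kappa_y.\tag{16}$$

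A single value of $y$ in (16) shows that the upper limit is finite. Since $\lambda\ge1$, inequality (15) then shows that $\kappa_y$ is bounded as $y\to\infty$. By Lemma 4, the numbers $\kappa_y$ increase to $\kappa$, and $c_0\le\kappa<\infty$. Letting $y\to\infty$ in (15) and (16) gives
$$\lim_{N\to\infty}\frac{M(N)\log N}{N^2}=\kappa\lambda.$$
This completes the proof. ∎
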